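\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\oo}{\operatorname{ord^*}}
\newcommand{\per}{\operatorname{per}}

\title[The defect in the period of the power generator]
{On the defect in the period of the linear congruential and power generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Two classical pseudorandom sequences come from iterating a map modulo $n$.
The linear congruential generator iterates $t\mapsto et+b$. The power
generator iterates $t\mapsto t^e$ from a seed $u$, and for $e=2$ it is the
generator of Blum, Blum and Shub. Throughout, $e,u\ge2$ are fixed integers.

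Let $\oo(e,n)$ be the multiplicative order of $e$ modulo the largest divisor
of $n$ prime to $e$. Under mild coprimality conditions the first generator
has period $\oo(e,n)$. The second always has period
\[
\per(n)=\oo(e,\oo(u,n)).
\]
These numbers divide $\lambda(n)$ and $\lambda(\lambda(n))$ respectively,
where $\lambda$ is Carmichael's function. The \emph{defects}
\[
D_1(n)=\frac{\lambda(n)}{\oo(e,n)},\qquad
D_2(n)=\frac{\lambda(\lambda(n))}{\per(n)}
\]
measure what is lost by fixing $e$ and $u$ before the modulus is chosen.
We determine the distribution of $D_1$ over the integers, and that of $D_2$
over the primes and over the RSA moduli, the products of two primes of
similar size. We also sharpen what is known about $D_2$ over all integers.

We first recall earlier work, writing $\log_k$ for the $k$-fold iterated
logarithm. Friedlander, Pomerance and Shparlinski \cite{FPS} showed that the
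power generator has a long period for most RSA moduli and most $e,u$.
For fixed $e$, Kurlberg and Pomerance \cite{KP} proved that
$\oo(e,\lambda(n))$ slightly exceeds $n^{1/2}$ for almost all primes, RSA
moduli and integers $n$. The finer results rest on the Riemann hypothesis for
Dedekind zeta functions (GRH). With it, Li and Pomerance \cite{LP} obtained
\begin{equation}\label{old1}
D_1(n)\le(\log n)^{o(\log_3n)}
\end{equation}
for almost all $n$. Also with GRH, \cite[Theorem 24]{KP} gives
\begin{equation}\label{old2}
\oo(e,\lambda(n))\ge n\exp\big(-\sqrt{\log n\log_2n}\,\big)
\end{equation}
for almost all primes and RSA moduli, and the proofs of
\cite[Theorems 27 and 28]{KP} give
\begin{equation}\label{old3}
\log D_2(n)\ll(\log_2n)^2(\log_4n)^2
\end{equation}
for almost all integers. By the work of Martin and Pomerance \cite{MP} on
$\lambda(\lambda(n))$, the last estimate shows that $\log(n/\per(n))$ has
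normal order $(\log_2n)^2\log_3n$.

The GRH has recently been proved by OpenAI \cite{OAI}; see also Liu
\cite[Theorem 1.1]{Liu}. The statement is that for every number field $K$,
all zeros of $\zeta_K(s)$ with $0<\Re s<1$ have $\Re s=1/2$. We use it as a
theorem, and only through Lemmas \ref{lem:cheb} and \ref{lem:weak}. As these
proofs are still preprints, a reader may prefer to regard our results as
conditional on the same hypothesis as \eqref{old1}--\eqref{old3}.

Our answers are expressed through a random group. Let $Y\ge1$. For each
prime $q$, independently, let
\[
G_q=\bigoplus_{j\ge1}(\Z/q^j\Z)^{X_{q,j}},
\]
where the $X_{q,j}$ are independent Poisson variables with means $Y/q^j$.
Choose $g_q$ uniformly in $G_q$, and let $\Delta_q$ be the exponent of $G_q$
divided by the order of $g_q$. We shall see that $\Delta_q>1$ with
probability
\[
F_q(Y)=\sum_{j\ge1}\frac{\exp(Y/q^{j+1})-1}{\exp(Y/\phi(q^j))},
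\]
and that $\Delta(Y)=\prod_q\Delta_q$ is finite with probability 1.

Write $e=e_0^{h_0}$ with $h_0$ maximal. Put $h=2h_0$ if $e_0$ is twice a
square, and $h=h_0$ otherwise. For random positive integers $U,V$ depending
on $x$, we write $U\approx V$ if
\[
\sum_{d\ge1}\big|\Prob(U=d)-\Prob(V=d)\big|\to0\qquad(x\to\infty).
\]
\emph{Almost always} means with probability $1-o(1)$ as $x\to\infty$.

\begin{thm}\label{thm:lcg}
Let $n$ be a uniformly random integer in $[1,x]$.
\begin{enumerate}
\item We have $D_1(n)\approx h\Delta(\log_2x)$.
\item For each fixed $\epsilon>0$, almost always
$D_1(n)\le\exp((\log_4n)^{2/3+\epsilon})$.
\end{enumerate}
\end{thm}

The next theorem is our principal result. It covers prime moduli
($\kappa=1$) and RSA moduli ($\kappa=2$).

\begin{thm}\label{thm:rsa}
Fix $\kappa\ge1$, and let $n=p_1\cdots p_\kappa$, where the $p_i$ are chosen
independently and uniformly from the primes up to $x$.
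\begin{enumerate}
\item We have $D_2(n)\approx h\Delta(\kappa\log_2x)$. In particular,
\[
\Prob\big(\per(n)=\lambda(\lambda(n))/h\big)
=\prod_q\big(1-F_q(\kappa\log_2x)\big)+o(1).
\]
\item For each fixed $\epsilon>0$, almost always
\[
\per(n)\ge\lambda(\lambda(n))\exp\big(-(\log_4n)^{2/3+\epsilon}\big).
\]
\item Almost always
$\per(n)=n\exp\big(-(\kappa+o(1))\log_2n\log_3n\big)$.
\end{enumerate}
\end{thm}

So for these moduli a fixed exponent and seed almost always give a period
within a factor $(\log\log\log n)^{o(1)}$ of the longest period that any
exponent and seed can give. For unrestricted moduli we obtain the
distribution of the small prime factors of the defect, and we replace the
bound in \eqref{old3} by roughly its square root.

\begin{thm}\label{thm:general}
Let $n$ be a uniformly random integer in $[1,x]$, and put
$Y=\frac12(\log_2x)^2$.
\begin{enumerate}
\item The largest divisor of $D_2(n)$ with no prime factor above $Y^{1/30}$
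is $\approx h\Delta(Y)$.
\item If $\psi(n)\to\infty$, however slowly, then almost always
\[
\log D_2(n)\le\psi(n)\log_2n\,(\log_3n)^2.
\]
\end{enumerate}
\end{thm}

The natural hope is that the defect is almost always below any function
tending to infinity, as is true of $(p-1)/\oo(e,p)$. This is false in every
one of our settings, although in the first two the defect is bounded in
probability at most scales.

\begin{thm}\label{thm:osc}
Let $D$ be $D_1(n)$ in the setting of Theorem \ref{thm:lcg}, or $D_2(n)$ in
the setting of Theorem \ref{thm:rsa} or \ref{thm:general}.
\begin{enumerate}
\item There is a sequence $x\to\infty$ along which $D\to\infty$ in
probability, and along which $\liminf\Prob(D>(\log_4x)^A)>0$ for every
fixed $A$.
\item In the settings of Theorems \ref{thm:lcg} and \ref{thm:rsa}, for each
$\delta\in(0,1)$ there is a $B$ such that $\Prob(D\le B)\ge1-\delta$ and
$\Prob(D=h)\ge1/B$, whenever $\log_3x$ lies outside a set of real numbers of
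upper density at most $\delta$.
\end{enumerate}
\end{thm}

For example, with $e=2$ the period modulo a prime or an RSA modulus almost
always divides $\lambda(\lambda(n))/2$. The proportion of moduli for which
it equals this number has lower limit 0 and positive upper limit.

The cause of the oscillation was found by Li \cite{Li}: the number of largest
cyclic $q$-factors of $(\Z/n\Z)^\times$ depends on the fractional part of
$\log_3x/\log q$. For $h=1$ and $(e,n)=1$, he showed that the event $D_1(n)=1$ has lower
density 0, and Li and Pomerance \cite{LP} showed on GRH that it has positive
upper density. The sums $F_q$ appear in their work. We build on these ideas,
on the treatment of primes of small order in \cite{KP}, and, for Theorem
\ref{thm:rsa}(3), on the method of Erd\H os, Pomerance and Schmutz
\cite{EPS}.

Two questions remain open. There is a gap between Theorem \ref{thm:rsa}(2)
and Theorem \ref{thm:osc}(1), which is now purely a question about the
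explicit variable $\Delta(Y)$. Also, we expect Theorem \ref{thm:general}(1)
to hold for the whole of $D_2(n)$, but we have not proved this. The obstacle
is the set of primes $r$ with $\oo(e,r)$ near $\sqrt r$, for which GRH gives
only a weak estimate.

\section{Preliminary ideas}

The letters $p,q,r$ denote primes. Implied constants may depend on
$e,u,\kappa,\epsilon$. The $w$-smooth part of an integer is its largest
divisor with no prime factor above $w$. We often use the Brun--Titchmarsh
inequality and its consequence
\begin{equation}\label{bt}
\sum_{p\le x,\ d\mid p-1}\frac1p\ll\frac{\log_2x}{\phi(d)},
\end{equation}
which holds uniformly in $d$.

Put $i_r=(r-1)/\oo(e,r)$. For $d\mid k$ let
\[
\PP(k,d)=\{r:\ k\mid r-1,\ d\mid i_r\},\qquad
N(k,d)=[\Q(\zeta_k,e^{1/d}):\Q].
\]

\begin{lem}\label{lem:cheb}
Let $k\ge2$ and $d\mid k$. Then
\begin{align}
\sum_{\substack{s<r\le t\\ r\in\PP(k,d)}}\frac1r
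&=\frac{\log_2t-\log_2s}{N(k,d)}+O(k^{-2})&&(k^6\le s\le t),\label{cheb1}\\
\sum_{\substack{r\le t\\ r\in\PP(k,d)}}\frac1r
&=\frac{\log_2t}{N(k,d)}+O\Big(\frac{\log k}{k}\Big)&&(t\ge3).\label{cheb2}
\end{align}
If $k$ is a prime power other than $2$ or $4$, then
$N(k,d)=\phi(k)d/(d,h)$.
\end{lem}

\begin{proof}
Apart from divisors of $2e$, the primes in $\PP(k,d)$ are those that split
completely in $\Q(\zeta_k,e^{1/d})$. The logarithm of the root discriminant
of this field is $O(\log k)$. By the GRH form of the Chebotarev theorem
\cite{Hooley,LO}, the number of these primes up to $t$ is
\[
\operatorname{li}(t)/N(k,d)+O(t^{1/2}\log(kt)).
\]
Partial summation gives \eqref{cheb1}. The primes $r\le k^6$ contribute at
most $\sum_{a\le k^5}1/(ak)$ to \eqref{cheb2}. Both this and
$\log_2(k^6)/\phi(k)$ are $O((\log k)/k)$, so \eqref{cheb2} follows.

Now let $k\ne2,4$ be a prime power and $c\mid k$. The real root $e^{1/c}$
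generates the field $\Q(e_0^{1/f})$ of degree $f=c/(c,h_0)$, which is not
normal if $f\ge3$. So this root lies in $\Q(\zeta_k)$ exactly when $f=1$, or
when $f=2$ and $e_0$ is twice a square. That is, it lies there exactly when
$c\mid h$. Kummer theory gives the stated degree.
\end{proof}

\begin{lem}[{\cite[Theorem 23]{KP}}]\label{lem:weak}
For $1\le v\le\log t$, the number of primes $r\le t$ with $i_r>v$ is
$\ll\pi(t)/v+t\log_2t/(\log t)^2$.
\end{lem}

In particular, the set $\WW=\{r:i_r>\log r\}$ satisfies
\begin{equation}\label{weak}
\#\{r\le t:r\in\WW\}\ll\frac{t\log_2t}{(\log t)^2},\qquad
\sum_{r\in\WW}\frac1r<\infty.
\end{equation}

We need the Kubilius model for integers \cite[Chapter 3]{Elliott} and for
shifted primes \cite{Ford}.

\begin{lem}\label{lem:kub}
Suppose $\log x/\log z\to\infty$. The exponents of the primes $r\le z$ in a
random integer $n\le x$ are, jointly, within total variation distance $o(1)$
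of independent variables $v_r$ with $\Prob(v_r\ge a)=1/r^a$. The same holds
for $p-1$, where $p\le x$ is a random prime, with
$\Prob(v_r\ge a)=1/\phi(r^a)$.
\end{lem}

We turn to the random group. From now on
\[
T=\log Y,\qquad
E_q=\sum_{j\ge1}\frac{Y}{q^j}\exp\Big(-\frac{Y}{2q^j}\Big).
\]
Since $v\exp(-v/2)\ll\min(v,1/v)$, we have
\begin{equation}\label{Eq}
E_q\ll\sum_{j\ge1}\exp(-|j\log q-T|).
\end{equation}

\begin{lem}\label{lem:model}
We have $\Prob(\Delta_q>1)=F_q(Y)\le E_q/q$ and
$\Prob(q^a\mid\Delta_q)\le q^{-a}$. For large $Y$,
\[
\sum_{q>T^3}\frac{E_q}{q}\ll\frac1{\log T}.
\]
\end{lem}

\begin{proof}
The event that $G_q$ has exponent $q^j$ and $\Delta_q>1$ is the intersection
of three independent events: there is no cyclic factor of order above $q^j$,
there is no factor of order $q^j$ generated by its component of $g_q$, and
there is some factor of order $q^j$ not so generated. Its probability is
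\[
\exp\Big(-\frac{Y}{q^j(q-1)}\Big)\exp\Big(-\frac{Y(q-1)}{q^{j+1}}\Big)
\Big(1-\exp\Big(-\frac Y{q^{j+1}}\Big)\Big).
\]
This is the $j$th term of $F_q(Y)$, and it is at most the $j$th term of
$E_q/q$. As $E_q\ll Y/q$, the product $\Delta(Y)$ is finite with probability
1. If $q^a\mid\Delta_q$ with $a\ge1$, then the component of $g_q$ in a given
largest factor lies in the subgroup of index $q^a$. This gives the second
assertion.

In the sum, the primes $q>Y^2$ contribute $O(1/Y)$. For $q\le Y^2$, the terms
of \eqref{Eq} with $|j\log q-T|>T/2$ contribute $O(Y^{-1/2}\log T)$. The
remaining terms have $j\le T/\log T$. Fix such a $j$ and an integer $a$ with
$|a|\le T/2+1$. The primes with $a\le j\log q-T<a+1$ lie in $[X,X+2X/j]$,
where $\log X=(T+a)/j$. If one of them exceeds $T^3$, then
$X\ge T^3/3\ge j^2$. By Brun--Titchmarsh their reciprocal sum is then
$\ll1/(j\log X)\ll1/T$. Multiply by $\exp(-|a|)$ and sum over $a$ and $j$.
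\end{proof}

The next lemma handles the small primes in the defect in all of our
settings. Put $Q=Y^{1/30}$. For $q\le Q$, let $k_q$ be the least power of
$q$ with $k_q\ge Y^{4/5}$. Call a prime $r$ \emph{relevant} if $k_q\mid r-1$
for some $q\le Q$.

\begin{lem}\label{lem:poisson}
Let $Y\to\infty$ with $x$. Let $(S_b)$ be a finite family of finite sets of
primes. Select each $b$ independently with probability $\rho_b$, and let $S$
be the union of the selected sets. Let $\nu_b$ be the number of pairs $(q,r)$
with $q\le Q$, $r\in S_b$ and $k_q\mid r-1$. Suppose that
\begin{enumerate}
\item[(a)] $\rho_b\ll Y^{-4/5}$ whenever $\nu_b\ge1$;
\item[(b)] for every $q\le Q$, every power $k\ge k_q$ of $q$ and every
$d\mid k$,
\[
\sum_b\rho_b\,|S_b\cap\PP(k,d)|
=\frac{Y}{N(k,d)}+O\Big(\frac{Y^{1/2}\log k}{k}\Big);
\]
\item[(c)] $\sum_b\rho_b\nu_b(\nu_b-1)=o(1)$.
\end{enumerate}
Let $m'\mid m$ be random integers. Suppose that almost always no $k_q$
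divides $m$, and the relevant prime factors of each of $m,m'$ are exactly the
relevant primes in $S$. Then the $Q$-smooth part of $\lambda(m)/\oo(e,m')$ is
$\approx h\Delta(Y)$.
\end{lem}

\begin{proof}
A \emph{type} is a triple $(q,j,a)$ with $q\le Q$, $q^j\ge k_q$ and
$0\le a\le j$. A prime $r$ has this type if $q^j\,\|\,r-1$ and
$q^a\,\|\,i_r$. A factor $\Z/q^j\Z$ of $G_q$ has this type if its component
of $hg_q$ generates a subgroup of index $q^a$.

The numbers of factors of the various types are independent Poisson
variables. By Lemma \ref{lem:cheb}, the means for the types $(q,j,a')$ with
$a\le a'\le j$ add up to
\[
\frac Y{q^j}\cdot\frac{(q^a,h)}{q^a}
=\frac Y{N(q^j,q^a)}-\frac Y{N(q^{j+1},q^a)}.
\]
So by (b), the mean for the type $(q,j,a)$ differs from
\begin{equation}\label{means}
\sum_b\rho_b\,\#\{r\in S_b:\ r\text{ has type }(q,j,a)\}
\end{equation}
by $O(Y^{1/2}q^{-j}\log q^j)$. Summed over all types, these errors are
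$O(QY^{-3/10}T^2)=o(1)$.

Delete all $b$ with $\nu_b\ge2$. By (c), almost always none of them is
selected, and the sums \eqref{means} change by $o(1)$ in total. For each $b$
with $\nu_b=1$, replace the indicator of its selection by a Poisson variable
of mean $\rho_b$. By (a) and (b), the cost in total variation is at most
\[
\sum_{\nu_b=1}\rho_b^2\ll Y^{-4/5}\cdot QY^{1/5}=o(1).
\]
Each such $b$ contributes to just one type, so the counts of the types are
now independent Poisson variables. Changing a Poisson mean by $t$ costs at
most $|t|$ in total variation. We may therefore couple $S$ with the pairs
$(G_q,g_q)$ so that almost always the same types occur in both.

Let $h_q$ be the $q$-part of $h$. The number of factors of $G_q$ of order
$k_qh_q$ that are generated by their component of $g_q$ is Poisson with mean
$\gg Y^{1/5}/Q$. So almost always, for every $q\le Q$, a type $(q,j,a)$ with
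$q^{j-a}\ge k_q$ occurs.

Assume all of these events, and fix $q\le Q$. For $r\ne q$, the numbers
$\lambda(r^c)$ and $\oo(e,r^c)$ have the same $q$-parts as $r-1$ and
$\oo(e,r)$, and these are below $k_q$ unless $k_q\mid r-1$. The power of $q$
in $m$ also contributes $q$-parts below $k_q$. Hence the $q$-parts of
$\lambda(m)$ and $\oo(e,m')$ are the maxima of $q^j$ and of $q^{j-a}$ over
the types $(q,j,a)$ that occur. These maxima are also the exponent of $G_q$
and the order of $hg_q$. Since $hg_q\ne0$, their quotient is $h_q\Delta_q$.
Finally, by Lemma \ref{lem:model}, almost always $\Delta_q=1$ for all $q>Q$.
\end{proof}

\section{The distribution results}

In this section we prove the first items of Theorems
\ref{thm:lcg}--\ref{thm:general}. We begin with the first two theorems
together. For Theorem \ref{thm:lcg} put $\kappa=1$ and $\Pi=m=m'=n$. For
Theorem \ref{thm:rsa} put
\[
\Pi=\prod_{i\le\kappa}(p_i-1),\qquad m=\lambda(n),\qquad m'=\oo(u,n).
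\]
In both cases the defect is $D=\lambda(m)/\oo(e,m')$. Set
\[
Y=\kappa\log_2x,\qquad w=\log T,\qquad z=x^{1/w}.
\]
By Lemma \ref{lem:kub}, at a cost of $o(1)$ we may treat the events
$r\mid\Pi$, for $r\le z$, as independent with probabilities
$\rho_r=\kappa/r+O(r^{-2})$. For a prime power $k$ and $d\mid k$,
\eqref{cheb2} gives
\begin{equation}\label{mass}
\sum_{\substack{w<r\le z\\ r\in\PP(k,d)}}\rho_r
=\frac Y{N(k,d)}+O\Big(\frac{\log(kw)}k\Big).
\end{equation}
Let $m_1$ be the product of the primes $r>w$ that divide $\Pi$.

\begin{lem}\label{lem:regular}
There is an event $\Omega$ of probability $1-o(1)$ such that
\begin{equation}\label{upper}
\Prob(\Omega\text{ holds and }d\mid\Pi)\ll w^4/d
\end{equation}
whenever $d$ is a prime or a product of two distinct primes. Moreover,
almost always
\begin{enumerate}
\item[(i)] $m_1\mid m'\mid m\mid\Pi$, and $\Pi/m_1$ is $w$-smooth and at
most $Q$;
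\item[(ii)] no prime $r>z$ dividing $m_1$ is relevant or has $i_r>Q$;
\item[(iii)] no prime $r\le z$ dividing $m_1$ lies in $\WW$.
\end{enumerate}
\end{lem}

\begin{proof}
For Theorem \ref{thm:lcg}, \eqref{upper} is trivial. For Theorem
\ref{thm:rsa}, let $\Omega$ be the event that each $p_i-1$ has at least three
distinct prime factors in $(x^{1/w^2},z]$. The primes in this interval have
reciprocal sum $\log w+o(1)$, so $\Omega$ holds almost always by Lemma
\ref{lem:kub}. On $\Omega$, a product of at most two distinct prime factors
of $p_i-1$ is at most $x^{1-1/w^2}$. Brun--Titchmarsh and the independence of
the $p_i$ now give \eqref{upper}.

In the model of Lemma \ref{lem:kub}, the logarithm of the $w$-smooth part of
$\Pi$ has mean $O(\log w)=o(\log Q)$, and $r^2\mid\Pi$ with probability
$O(r^{-2})$. For $r>z$ the latter probability is trivially
$O((\log x)^2/r^2)$. This proves the claim about $\Pi/m_1$. For Theorem
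\ref{thm:rsa}, the $p_i$ are almost always distinct, so that $m\mid\Pi$. By
Lemma \ref{lem:weak} with $u$ in place of $e$, almost always
$(p_i-1)/\oo(u,p_i)\le w$ for each $i$, so that $m_1\mid m'$. This proves
(i).

By \eqref{cheb1} and Lemma \ref{lem:weak}, the primes in $(z,x]$ described in
(ii) have reciprocal sum $\ll(QY^{-4/5}+Q^{-1})\log w$. So (ii) follows from
\eqref{upper}. Part (iii) follows from \eqref{weak}, since $\rho_r\ll1/r$ and
$w\to\infty$.
\end{proof}

\begin{lem}\label{lem:large}
Almost always $D$ has no prime factor above $Q$.
\end{lem}

\begin{proof}
Assume (i)--(iii), and suppose that $q>Q$ divides $D$. Let
$k=q^j\,\|\,\lambda(m)$. By (i), some prime $r\mid m_1$ has $k\mid r-1$.
Every such $r$ has $q\mid i_r$, since otherwise $k\mid\oo(e,m')$. By (ii) and
(iii), it satisfies $\exp(q)\le r\le z$. So both of the following occur:
\begin{itemize}
\item some $r\in\PP(k,q)$ with $\exp(q)\le r\le z$ divides $\Pi$;
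\item no $r\in\PP(k,1)\setminus\PP(k,q)$ with $w<r\le z$ divides $\Pi$.
\end{itemize}
These events involve disjoint sets of primes up to $z$, so they are
independent in the model.

If $j=1$, the first event has probability $\ll Y/q^2$ by \eqref{cheb1}, as
$\exp(q)>q^6$. If $j\ge2$, it has probability $\ll Y/(qk)+(\log k)/k$ by
\eqref{mass}. Again by \eqref{mass}, the sum of the $\rho_r$ in the second
event is
\[
\frac Y{\phi(k)}\Big(1-\frac1q\Big)+O(1)=\frac Yk+O(1),
\]
so that event has probability $\ll\exp(-Y/k)$. The probability that both
occur for some $k$ is therefore
\[
\ll\sum_{q>Q}\frac{E_q}q+\sum_{q>Q}\sum_{j\ge2}\frac{\log q^j}{q^j},
\]
which is $o(1)$ by Lemma \ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lcg}(1) and \ref{thm:rsa}(1)]
Apply Lemma \ref{lem:poisson} to the sets $S_r=\{r\}$ for $w<r\le z$,
selecting $r$ when $r\mid\Pi$. Condition (a) holds because relevant primes
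exceed $Y^{4/5}$, and (b) follows from \eqref{mass}. By \eqref{bt} with
$d=k_qk_{q'}$, the sum in (c) is $O(Q^2Y^{-3/5})$. The conditions on $m,m'$
follow from (i) and (ii) of Lemma \ref{lem:regular}. Thus the $Q$-smooth part
of $D$ is $\approx h\Delta(Y)$, and Lemma \ref{lem:large} finishes the proof.
\end{proof}

For a general modulus the events $r\mid\lambda(n)$ are dependent, so we use
instead the independence of the prime factors of $n$.

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Put $y=\log_2x$, so that $Y=y^2/2$, and again let $w=\log T$ and $z=x^{1/w}$.
We apply Lemma \ref{lem:poisson} with $m=\lambda(n)$, $m'=\oo(u,n)$ and
\[
S_p=\{r:\ r\mid p-1,\ r^6<p\}\qquad(p\le z),
\]
selecting $p$ when $p\mid n$. By Lemma \ref{lem:kub} we may take the
selections to be independent with $\rho_p=1/p$. Condition (a) is clear.

For each $r\le z$, \eqref{cheb1} with $k=r$ and $d=1$ gives
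\[
\sum_{p\le z,\ r\in S_p}\frac1p=\frac{\log_2z-\log_2r+O(1)}{r-1},
\]
this being trivial if $r^6>z$. Summing over $r\in\PP(k,d)$ and using
\eqref{cheb2}, we find that the sum in (b) is
\[
\int_3^z\Bigg(\sum_{\substack{r\le t\\ r\in\PP(k,d)}}\frac1r\Bigg)
\frac{dt}{t\log t}+O\Big(\frac{y\log k}k\Big)
=\frac{(\log_2z)^2}{2N(k,d)}+O\Big(\frac{y\log k}k\Big).
\]
As $\log_2z=y-\log w$, this proves (b).

For (c) we count two distinct pairs $(q,r),(q',r')$, using \eqref{bt} first
for $p$ and then for $r,r'$. The terms with $r=r'$ contribute
$O(Q^2y^2Y^{-8/5})$, and the others $O(Q^2y^3Y^{-8/5})$. Both are
$O(Y^{-1/30})$.

It remains to check the conditions on $m,m'$. By \eqref{bt},
\begin{equation}\label{relsum}
\sum_{r\le x,\ r\text{ relevant}}\frac1r\ll QyY^{-4/5}\ll Y^{-1/4}.
\end{equation}
If $k_q\mid\lambda(n)$, then $n$ is divisible by $k_q$ or by a relevant
prime. So almost always no $k_q$ divides $m$. Also, almost always no relevant
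prime divides $n$. Then a relevant prime $r\mid m$ outside $S$ must divide
$p-1$ for some $p\mid n$ with $p<r^6$ or $p>z$.

Put $\eta=y^{-2}$. For a given $r$, Brun--Titchmarsh shows that such primes
$p\le x$ with $p\ge r^{1+\eta}$ have reciprocal sum
$\ll(\log(1/\eta)+\log w)/r$. By \eqref{relsum}, the total over relevant $r$
is $o(1)$. If instead $p<r^{1+\eta}$, then $p=ar+1$ with $2\le a\le p^\eta$.
By the upper bound sieve \cite[Theorem 3.12]{HR}, the number of such $p\le t$
is
\[
\ll\sum_{2\le a\le t^\eta}\frac{t}{\phi(a)(\log t)^2}\ll\frac{\eta t}{\log t},
\]
so their reciprocal sum up to $x$ is $O(\eta y)=o(1)$. Thus almost always the
relevant prime factors of $m$ are the relevant primes in $S$. Finally, Lemma
\ref{lem:large}, in the setting of Theorem \ref{thm:lcg} with $u$ in place of
$e$, shows that almost always $m/m'$ has no prime factor above $y^{1/30}$.
So $m'$ has the same relevant prime factors as $m$.
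\end{proof}

\section{The almost-all results}

To bound $\Delta(Y)$ for every large $Y$, we must show that few primes have a
power close to $Y$. Lemma \ref{lem:model} does this for $q>T^3$. For smaller
primes we use exponential sums.

\begin{lem}\label{lem:vino}
Let $M\ge2$ and $H\ge M^{1/4}$. Suppose $f$ is real and smooth on $[M,2M]$,
with
\[
4^{-j^3}H\le\frac{t^j|f^{(j)}(t)|}{j!}\le4^{j^3}H\qquad(j\ge1).
\]
Then, with absolute constants and $c>0$,
\[
\sum_{M<b\le2M}\exp(2\pi if(b))
\ll M\exp\Big(-c\,\frac{(\log M)^3}{(\log H)^2}\Big).
\]
\end{lem}

For $H\ge M^4$ this is Vinogradov's estimate \cite[Theorem 8.25]{IK}. For
$H<M^4$, choose $j\in\{2,3,4,5\}$ with $M^{-7/4}\le H/M^j\le M^{-3/4}$. Van
der Corput's $j$th derivative test \cite[Theorems 5.9 and 5.13]{Tit} then
saves a fixed power of $M$, which suffices.

\begin{lem}\label{lem:tail}
Fix $0<\epsilon\le1/3$ and put $Q_0=\exp((\log T)^{2/3+\epsilon})$. Then
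$\sum_{q>Q_0}E_q/q\to0$ as $Y\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:model} and dyadic summation, it is enough to show that
\begin{equation}\label{dyadic}
\sum_{X<q\le2X}E_q\ll XL^{-1-\epsilon},\qquad L=\log X,
\end{equation}
for $Q_0\le X\le T^3$. Put $\eta=L^{\epsilon-1}$ and $R=\exp(L^{2\epsilon})$.
Let $\BB$ be the set of integers $a\in(X,2X]$ with $\|T/\log a\|\le\eta$,
where $\|\cdot\|$ is the distance to the nearest integer. For $q\in(X,2X]$
outside $\BB$, \eqref{Eq} gives $E_q\ll\exp(-L^\epsilon)$, and $E_q\ll1$
always. So it suffices to show that $\BB$ contains $O(XL^{-1-\epsilon})$
primes.

Let $1\le d\le R^2$ and $1\le\ell\le R^5$, and put
\[
M=X/d,\qquad H=\ell T/L^2,\qquad f(t)=\ell T/\log(dt).
\]
From $1/\log(dt)=\int_0^\infty(dt)^{-s}\,ds$ we get
\[
\frac{t^j|f^{(j)}(t)|}{j!}
=\ell T\int_0^\infty\frac{s(s+1)\cdots(s+j-1)}{j!}\,(dt)^{-s}\,ds.
\]
The fraction in the integrand lies between $s/j$ and $s(1+s)^{j-1}$, and
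$L\le\log(dt)\le2L$ on $[M,2M]$. So the right side lies between $H/(4j)$ and
$3\,j!\,H$. Also $H\ge X^{1/3}/L^2\ge M^{1/4}$, so Lemma \ref{lem:vino}
applies. We have $\log M\gg L$ and
$\log H\ll\log T\le L^{1/(2/3+\epsilon)}$, whence
$(\log M)^3/(\log H)^2\gg L^{3\epsilon}$. The exponential sum is therefore
$O(X/R^5)$.

The Erd\H os--Tur\'an inequality now gives
\[
\#\{a\in\BB:d\mid a\}=2\eta X/d+O(X/R^4)\qquad(d\le R^2).
\]
By Selberg's sieve \cite[Theorem 3.2]{HR}, the number of primes in $\BB$ is
\[
\ll\frac{\eta X}{\log R}+\frac X{R^4}\sum_{d\le R^2}3^{\omega(d)}
\ll XL^{-1-\epsilon},
\]
where $\omega(d)$ is the number of prime factors of $d$. This proves
\eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lcg}(2) and \ref{thm:rsa}(2)]
By Lemmas \ref{lem:model} and \ref{lem:tail}, almost always $\Delta_q=1$ for
all $q>Q_0$. The mean of $\sum_{q\le Q_0}\log\Delta_q$ is at most
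\[
\sum_{q\le Q_0}\sum_{a\ge1}\frac{\log q}{q^a}\ll\log Q_0.
\]
So almost always $\log\Delta(Y)\le(\log T)^{2/3+2\epsilon}$. Since
$\log T=\log_4x+O(1)$ and $\epsilon$ is arbitrary, the second item of each
theorem follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rsa}(3)]
We use the notation of Lemma \ref{lem:regular}. By (i) of that lemma, almost
always $n/m_1\le2^\kappa Q$ and $\lambda(m)/\lambda(m_1)\le Q$. Also
$m_1/\phi(m_1)\ll Y$. In view of item (2), it is enough to show that almost
always
\begin{equation}\label{normal}
\log\frac{\phi(m_1)}{\lambda(m_1)}=YT+O(w^5Y).
\end{equation}
Let $\omega_k$ be the number of primes $r\mid m_1$ with $k\mid r-1$, and let
$\Lambda$ be von Mangoldt's function. As $m_1$ is squarefree, the left side of
\eqref{normal} is $\sum_k\Lambda(k)\max(\omega_k-1,0)$.

For $k>Y$ we bound the maximum by $\omega_k(\omega_k-1)$. By \eqref{upper}
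and \eqref{bt}, the mean of these terms on $\Omega$ is
\[
\ll w^4Y^2\sum_{k>Y}\Lambda(k)/k^2\ll w^4Y.
\]
The terms with $k\le Y$ give $\sum_{k\le Y}\Lambda(k)\omega_k+O(Y)$. By
\eqref{upper} and \eqref{cheb1}, the primes $r>z$ contribute $O(w^5T)$ to the
mean of this sum on $\Omega$.

Let $\omega_k'$ count only the primes $r\le z$. In the model it is a sum of
independent indicators, so its variance is at most its mean. By
\eqref{mass}, for prime powers $k\le Y$ the mean of $|\omega_k'-Y/\phi(k)|$
is $O(\sqrt{Y/k})$. Since
\[
\sum_{k\le Y}\Lambda(k)\sqrt{Y/k}\ll Y,\qquad
\sum_{k\le Y}\frac{\Lambda(k)}{\phi(k)}=T+O(1),
\]
Markov's inequality gives \eqref{normal}.
\end{proof}

For general moduli, the gain over \eqref{old3} comes from using the least
common multiple of the indices $i_r$ where \cite{KP} uses their product.

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $y=\log_2x$ and $m=\lambda(n)$, and let $\gamma$ be the product of the
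primes dividing $m$. For $j\mid a$, the kernel of reduction from
$(\Z/a\Z)^\times$ to $(\Z/(a/j)\Z)^\times$ has at most $j$ elements. Hence
\[
\oo(e,m)\le\frac{m}{\oo(u,n)}\per(n),\qquad
\lambda(m)\le\frac m\gamma\lambda(\gamma).
\]
Also $\lambda(\gamma)$ divides $\oo(e,m)\cdot\lcm\{i_r:r\mid m\}$. Thus
\[
D_2(n)\le\frac{m}{\oo(u,n)}\cdot\frac m\gamma\cdot\lcm\{i_r:r\mid m\}.
\]
The first two factors are almost always at most $\log x$, by Theorem
\ref{thm:lcg}(2) and \cite[Lemma 17]{KP}. For the third, note that
$\Prob(r\mid m)\ll y/r$ by \eqref{bt}.

The primes in $\WW$ are treated as in \cite[Lemmas 25 and 26]{KP}. By
\eqref{weak}, some $r\in\WW$ with $r>\exp(y^2)$ divides $m$ with probability
$O((\log y)/y)$. The mean contribution of the other primes in $\WW$ to the
logarithm of the least common multiple is
\[
\ll y\sum_{r\in\WW,\ r\le\exp(y^2)}\frac{\log r}r\ll y(\log y)^2.
\]

The primes outside $\WW$ contribute at most the sum of $\Lambda(d)$ over all
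$d$ that divide $i_r$ for some $r\mid m$, $r\notin\WW$. The terms $d\le y$
give $O(y)$. For a prime power $d>y$, such an $r$ lies in $\PP(d,d)$ and
satisfies $r\ge\exp(d)>d^6$. By \eqref{cheb1}, these $r\le x$ have reciprocal
sum $O(y/d^2)$. So the terms $d>y$ have mean
$\ll y^2\sum_{d>y}\Lambda(d)/d^2\ll y$. Markov's inequality completes the
proof.
\end{proof}

\section{The oscillation results}

By the first items of Theorems \ref{thm:lcg}--\ref{thm:general}, Theorem
\ref{thm:osc} reduces to statements about $\Delta(Y)$. In each setting
$T=\log Y$ takes every large real value as $x$ varies, and
$\log T=\log_4x+O(1)$.

\begin{proof}[Proof of Theorem \ref{thm:osc}(1)]
Let $V$ be a large integer. By Dirichlet's theorem on simultaneous
approximation, there is a positive integer
$t\le\lceil\log V\rceil^{\pi(V)}$ with
\[
\|tV/\log q\|\le1/\log V\qquad\text{for all }q\le V.
\]
Choose $x$ so that $T=tV$. Then $x\to\infty$ with $V$, and $\log_4x=o(V)$.

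For each $q\le V$ there is a $j\ge1$ with $|T-j\log q|\le1$, so that
$1/3\le Y/q^j\le3$. The $j$th term of $F_q(Y)$ shows that $F_q(Y)\ge c/q$,
where $c=\exp(-6)/3$. The events $\Delta_q>1$ are independent and
$\sum_{q\le V}c/q\to\infty$, so $\Delta(Y)\to\infty$ in probability.

Moreover, the number of primes $q\in(\sqrt V,V]$ dividing $\Delta(Y)$
stochastically dominates a sum of independent indicators with means $c/q$.
This sum tends in distribution to a Poisson variable of mean $c\log2$. So
with probability bounded away from 0 there are more than $2A$ such primes,
and then $\Delta(Y)>V^A\ge(\log_4x)^A$. (We may assume $A>0$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}(2)]
Here $T=\log_3x+\log\kappa$. For $U\ge1$, \eqref{Eq} gives
\[
\int_0^UE_q\,dT\ll\sum_{j\ge1}\min\big(1,\exp(U-j\log q)\big)
\ll\frac U{\log q}.
\]
Hence the mean of $\sum_{q>V}F_q(Y)$ over $0\le T\le U$ is
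\[
\ll\sum_{q>V}\frac1{q\log q}\ll\frac1{\log V}.
\]
We may therefore fix $V=V(\delta)$ so that $\sum_{q>V}F_q(Y)\le\delta/3$ for
all $T$ outside a set of upper density at most $\delta$. For such $T$, Lemma
\ref{lem:model} and Markov's inequality give
\begin{gather*}
\Prob(h\Delta(Y)>B)\le\frac\delta3+O\Big(\frac{\log V}{\log B}\Big),\\
\Prob(\Delta(Y)=1)\ge\Big(1-\frac\delta3\Big)\prod_{q\le V}\Big(1-\frac1q\Big).
\end{gather*}
Since $D\approx h\Delta(Y)$, the result follows on taking $B$ large and
adding a bounded interval to the exceptional set.
\end{proof}

\end{document}
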